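# Three tours suffice: a short proof of the 4/3 bound for half-integral cycle cut instances of the TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Klein and Williamson gave a randomized 4/3-approximation algorithm for half-integral cycle cut instances of the metric TSP. We give a short, self-contained proof of a stronger statement: if $x$ is the LP solution, then $\frac43x$ is the average of three Eulerian tours, which can be found deterministically in linear time. The proof contracts double edges and then restores them one at a time. Each restoration has four options, of which at most two are forbidden.

## 1. Introduction

Let $V$ be a set of $n\ge3$ cities with symmetric metric costs $c$. Write $\delta(S)$ for the set of edges with exactly one end in $S$. The subtour LP minimizes $c\cdot x$ subject to

$$x(\delta(v))=2\quad(v\in V),\qquad x(\delta(S))\ge2\quad(\emptyset\ne S\subsetneq V),\qquad 0\le x\le1 .$$

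Let $x$ be a feasible solution with values in $\{0,\frac12,1\}$. Taking $2x_e$ copies of each edge $e$ gives a 4-regular, 4-edge-connected multigraph $G$ on $V$. A set $S\subseteq V$ is *tight* if exactly four edges of $G$ leave it. As in [1, Definition 2], we have a *half-integral cycle cut instance* if

> every tight set $S$ with $|S|\ge2$ is the union of two tight sets different from $S$.

A *tour* of a multigraph (an "Eulerian tour" in [1]) is a multiset of its edges that connects all vertices and has even degree at every vertex. We write $T(e)$ for the multiplicity of the edge $e$ in the tour $T$.

### Previous results

The integrality gap of the subtour LP is conjectured to be $4/3$. Wolsey [3] proved that it is at most $3/2$, and Karlin, Klein and Oveis Gharan [4] improved this by a tiny constant. For half-integral solutions, the best ratio I know of is $1.49776$, due to Klein and Taziki [5].

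Jin, Klein and Williamson [1, Theorem 1] gave a randomized algorithm for half-integral cycle cut instances that finds a tour of expected cost at most $\frac43c\cdot x$. They observed that the class contains the standard examples with gap tending to $4/3$, so the constant is optimal. Their proof uses Markov chains on edge patterns and includes a simplification credited to Martin Drees. It is the only earlier proof I know. The same authors later gave a shorter analysis of a different algorithm, maximum entropy, on this class, with the weaker ratio $10/7$ [2].

### What is new

We give a new proof, which yields the following stronger result.

**Theorem 1.** *For every half-integral cycle cut instance, $G$ has three tours $T_1,T_2,T_3$ such that*

$$T_1(e)+T_2(e)+T_3(e)=2\qquad\text{for every edge $e$ of $G$.}$$

*Given $G$, they can be found deterministically in $O(n)$ time.*

This implies the main theorem of [1]. Since $G$ has $2x_e$ copies of each edge $e$,

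$$c(T_1)+c(T_2)+c(T_3)=4\,c\cdot x .$$

A uniformly random one of the three tours therefore has expected cost exactly $\frac43c\cdot x$, and the cheapest costs at most this much. When $x$ is an optimal LP solution, shortcutting the cheapest tour gives a Hamiltonian cycle of cost at most $4/3$ times the optimum.

The proof of Theorem 1 uses no outside results.

## 2. Contracting double edges

All multigraphs are loopless. Suppose that two vertices of a 4-regular multigraph are joined by exactly two edges. *Contracting* this double edge means deleting the two edges and identifying their ends. The result is again 4-regular. A 4-regular multigraph is *reducible* if a sequence of such contractions turns it into two vertices joined by four edges.

**Lemma 2.** *The multigraph $G$ of a half-integral cycle cut instance is reducible, and the double edge to contract may be chosen arbitrarily at each step.*

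*Proof.* If $A$ and $B$ are disjoint tight sets joined by $m(A,B)$ edges, then

$$|\delta(A\cup B)|=8-2\,m(A,B).\tag{1}$$

After any sequence of contractions, the current vertices have degree four, so they correspond to a partition of $V$ into tight sets. Suppose there are at least three parts. We must find two parts joined by exactly two edges.

Some tight set meets more than one part, for example $V\setminus\{r\}$ for any vertex $r$. Let $S$ be an inclusion-minimal such set, and write $S=A\cup B$ with tight sets $A,B\subsetneq S$. By minimality, $A$ lies in a part $X$ and $B$ lies in a part $Y$. Since $S$ meets two parts, $X\ne Y$. Thus $A$ and $B$ are disjoint, and (1) gives $m(X,Y)\ge m(A,B)=2$. On the other hand, $X\cup Y\ne V$, so $|\delta(X\cup Y)|\ge4$, and (1) gives $m(X,Y)\le2$. ∎

## 3. Restoring double edges

To specify three multisets $T_1,T_2,T_3$ that together use each edge twice, we give each edge $e$ a *share* $(T_1(e),T_2(e),T_3(e))$, which is a triple of nonnegative integers with sum 2. The *label* $p(e)$ is this share reduced modulo 2. Labels lie in the four-element group

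$$K=\{000,\ 110,\ 101,\ 011\}\subset\mathbb Z_2^3 .$$

We use two observations.

**(A)** *A vertex has even degree in all three multisets if and only if the labels of its edges sum to zero.* This is immediate from the definition.

**(B)** *Any two distinct elements of $K$ are the labels of two shares whose sum is positive in every coordinate.* Up to permuting coordinates, the two elements are $110,101$ or $110,000$. Take the shares $110,101$ in the first case and $110,002$ in the second.

**Lemma 3.** *Let $H$ be a reducible multigraph. At each vertex, mark any pair of the four incident edges. Then $H$ has three tours that together use each edge exactly twice, and such that at each vertex the two edges of the marked pair have different labels.*

*Proof.* We use induction on the number of vertices. If there are two vertices, give the four edges the shares $110,101,011,200$. This defines three tours, and all four labels are different.

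Otherwise, there are vertices $u,v$ joined by exactly two edges $e,f$ whose contraction gives a reducible multigraph $H'$. Let $a,b$ be the other two edges at $u$, and let $a',b'$ be the other two edges at $v$. The new vertex of $H'$ has edges $a,b,a',b'$. Mark the pair $\{a,b\}$ there, keep the marks at all other vertices, and apply induction to $H'$. By (A) and the new mark,

$$t:=p(a)+p(b)=p(a')+p(b')\ne0 .$$

Keep the shares of all edges of $H'$. For an element $z\in K$ to be chosen below, set

$$p(e)=z,\qquad p(f)=z+t .$$

These two labels are distinct, so we can give $e$ and $f$ shares as in (B).

*Every choice of $z$ gives three tours of $H$.* The labels at $u$ sum to $t+t=0$, and so do those at $v$. Nothing changes at the other vertices, so all degrees are even by (A). Each $T_i$ is connected when $u$ and $v$ are identified, and by (B) it contains $e$ or $f$. Hence it connects all vertices of $H$.

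*Some choice of $z$ satisfies all the marks.* Only the marks at $u$ and $v$ are in question. The four labels at $u$ sum to zero, so two of them differ if and only if the other two differ. We may therefore replace the marked pair at $u$ by the complementary pair if necessary, and assume that it does not contain $f$. If it is $\{a,b\}$, its labels already differ. If it is $\{a,e\}$ or $\{b,e\}$, it forbids exactly one value of $z$, namely $p(a)$ or $p(b)$ respectively. In the same way, the mark at $v$ forbids at most one value of $z$. Since $|K|=4$, an allowed value remains. ∎

**Proof of Theorem 1.** By Lemma 2, $G$ is reducible. Lemma 3, with arbitrary marks, gives the three tours.

To compute them, contract double edges until two vertices remain, recording the mark $\{a,b\}$ at each new vertex. Then undo the contractions in reverse order, choosing $z$ as above. All degrees are four, so each of these steps takes constant time.

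To find the double edges, keep a list that initially holds all vertices. Repeatedly remove a vertex from the list. If it still exists and lies on a double edge, contract that double edge and add the new vertex to the list. A contraction creates double edges only at the new vertex, so every double edge always has an end in the list. Fewer than $2n$ vertices ever enter the list, so the total time is $O(n)$. ∎

**Remark (the other definition of the class).** In [1] the class is also described by a hierarchy of tight sets with top set $V\setminus\{r\}$. Each non-singleton member is partitioned into children $C_1,\dots,C_k$, $k\ge2$, which in this order form a cycle of double edges with the complement of that member. We do not need the equivalence of the two definitions. Add all the tight sets $C_1\cup\dots\cup C_j$ to the hierarchy. Every non-singleton set in the resulting family is the union of two smaller sets in the family. The proof of Lemma 2 then applies unchanged, with $S$ chosen minimal within this family.

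## 4. Comparison and credit

The shortest route to the theorem in [1] uses Sections 2, 3.1 and 3.2 of that paper. The table shows what replaces each ingredient.

| In [1] | Here |
|---|---|
| Structure of crossing minimum cuts, and the hierarchy of critical cuts | One minimal tight set and identity (1) |
| Caterpillar drawings, and straight versus twisted cuts | One marked pair at each vertex |
| Eight randomized rules, for four states and an even or odd number of children | One rule: $p(e)=z$, $p(f)=z+t$ |
| Two Markov chains, tuned to maintain the distributions $(\frac49,\frac29,\frac29,\frac19)$ and $(\frac29,\frac49,\frac29,\frac19)$ | At most two of the four values of $z$ are forbidden |

The simplification comes from building the three tours jointly. In [1], probabilities must be tuned so that each pair of edges $e,f$ is used an odd number of times with probability $2/3$. Here this is just the condition $p(e)\ne p(f)$, because every nonzero element of $K$ has exactly two ones.

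Several ideas are borrowed. Working from the top down, tracking parities on tight cuts, and ensuring connectivity by using an edge from every pair all come from [1]. Splitting each tight set into only two pieces appears in [2]. Contracting a tight set and then extending tours across it is a standard technique; see [6] and its references. The correspondence between $\mathbb Z_2^2$-flows and triples of even subgraphs, which is observation (A), is classical in the theory of nowhere-zero flows; see Jaeger [7]. To my knowledge, the marked-pair induction of Lemma 3 and the resulting three-tour decomposition are new.
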